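\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}\setlist[enumerate]{label={\upshape(\arabic*)}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Lagrangian families in the Chow ring of hyperkähler varieties of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the members of a family of Lagrangian subvarieties need not be rationally equivalent, even if the ambient hyperkähler variety has no odd cohomology. More precisely, a Lagrangian family on a variety of $K3^{[n]}$-type can induce a non-zero holomorphic $s$-form on its base only if $s$ is even and $3s\le 2n$. All these degrees occur for a covering family on the Hilbert scheme of $n$ points of any projective Kummer surface. We also relate the problem to the Kuga--Satake correspondence for $n=3$ and to the Bloch--Beilinson conjecture for $n=2$.
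\end{abstract}

\maketitle

\section{Introduction and results}

This note is concerned with the question whether the Chow class of a Lagrangian subvariety of a hyperkähler variety can change when the subvariety is deformed. Voisin \cite{V16} conjectured that the class of a \emph{constant cycle} Lagrangian subvariety is determined by its cohomology class. The class is also constant in the best known families of other Lagrangian subvarieties, namely the fibers of a Lagrangian fibration over $\mathbb{P}^n$ and the surfaces of lines on the hyperplane sections of a cubic fourfold.

Bai \cite{Bai} studied the problem for arbitrary families. He gave a criterion for the vanishing of the Abel--Jacobi map, and he constructed families on generalized Kummer varieties for which this map is non-zero. This leaves open the varieties of $K3^{[n]}$-type, where all intermediate Jacobians vanish. We show that the class can vary there as well, for every $n\ge3$, and we determine in which degrees holomorphic forms can detect the variation.

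\subsection{Conventions.}
Varieties are defined over $\mathbb{C}$, and Chow groups have rational coefficients. Throughout, $X$ is a projective hyperkähler variety of dimension $2n$ with symplectic form $\sigma$. We write $T(X)\subseteq H^2(X,\Q)$ for the transcendental part.

\subsection{Lagrangian families.}

\begin{defn}
A \emph{Lagrangian family} on $X$ consists of a smooth projective morphism $p:\cZ\to B$ to a smooth connected variety, with connected fibers of dimension $n$, and a morphism $f:\cZ\to X$. We require that each $f_b=f|_{\cZ_b}$ is generically finite onto its image and satisfies $f_b^*\sigma=0$. We put $Z_b:=(f_b)_*[\cZ_b]\in\CH^n(X)$. The family is \emph{covering} if $f$ is dominant.
\end{defn}

One may ask for $f_b$ to be birational onto its image. After shrinking $B$, this only rescales the classes $Z_b$. Integration along the fibers gives maps
\[
\mu_s:=p_*f^*: H^{n+s,n}(X)\longrightarrow H^0(B,\Omega_B^s),\qquad s\ge1.
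\]
They all vanish if $Z_b$ is independent of $b$, see Lemma~\ref{Mumford}. The first one is the codifferential of the Abel--Jacobi map.

\begin{thm}\label{main}
Let $n\ge2$ and $s\ge1$.
\begin{enumerate}
\item If a Lagrangian family on a variety of $K3^{[n]}$-type has $\mu_s\neq0$, then $s$ is even and $3s\le 2n$.
\item Let $S$ be the Kummer $K3$ surface of an abelian surface, and let $n\ge3$. Then $S^{[n]}$ carries a covering Lagrangian family with $\mu_s\neq0$ for every even $s$ such that $3s\le2n$. The classes $Z_b$ of this family span an infinite-dimensional subspace of $\CH^n(S^{[n]})$.
\end{enumerate}
\end{thm}

In particular, the members of a Lagrangian family with trivial Abel--Jacobi map need not be rationally equivalent.

A Chow--Künneth decomposition $(\pi^j)$ of $X$ defines a grading by $\CH^i(X)_s:=\pi_*^{2i-s}\CH^i(X)$. For $S^{[n]}$ there is a multiplicative one by \cite{Vial}. Lagrangian subvarieties need not lie in its degree zero part.

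\begin{cor}\label{grading}
For the family of Theorem~\ref{main}(2) and any Chow--Künneth decomposition of $S^{[n]}$, the component of $Z_b$ in $\CH^n(S^{[n]})_s$ is non-constant for every even $s$ with $0<3s\le2n$.
\end{cor}

\subsection{The role of the Kummer surface.}
We do not obtain such families for general $K3$ surfaces. The next result explains the difficulty.

\begin{thm}\label{KS}
Let $S$ be a projective $K3$ surface such that $S^{[3]}$ carries a Lagrangian family with $\mu_2\ne0$. Then there are an abelian variety $J$ and an algebraic cycle on $S\times J$ which induces an injection $T(S)\hookrightarrow H^2(J,\Q)$.
\end{thm}

The conclusion is a weak form of the algebraicity of the Kuga--Satake correspondence \cite{vG}. It is known only for special $K3$ surfaces. A proof for all of them was announced in \cite{OAI} but has been withdrawn, see also \cite{LS}.

\subsection{Fourfolds.}
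For $n=2$ all $\mu_s$ vanish by Theorem~\ref{main}(1). This does not prove that $Z_b$ is constant, and in this dimension we only have a conditional statement. Related conjectures are discussed by Laterveer \cite{Lat}.

\begin{prop}\label{fourfolds}
Assume the Bloch--Beilinson conjecture in the form of Subsection~\ref{BB}. If $X$ is of $K3^{[2]}$-type, then the cycle class map is injective on the subspace of $\CH^2(X)$ spanned by Lagrangian surfaces.
\end{prop}

No other result of this note depends on a conjecture.

\section{Preliminaries}

\subsection{Forms attached to families of cycles.}
Let $Y$ be smooth and projective of dimension $d$, let $B$ be smooth and connected, and let $\zeta\in\CH^i(B\times Y)$. Cup product with the class of $\zeta$ in $H^i(B\times Y,\Omega^i)$, followed by integration over $Y$, defines
\[
\mu_s(\zeta):H^{d-i+s,d-i}(Y)\longrightarrow H^0(B,\Omega^s_B).
\]
For a Lagrangian family this is the map $\mu_s$ above. If $\Psi$ is a correspondence from $Y$ to another smooth projective variety, then $\mu_s(\Psi\circ\zeta)=\mu_s(\zeta)\circ\Psi^*$. The following lemma goes back to Mumford \cite{Mum}.

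\begin{lem}\label{Mumford}
If $\zeta_b\in\CH^i(Y)$ is independent of $b\in B$, then $\mu_s(\zeta)=0$ for all $s\ge1$.
\end{lem}

\begin{proof}
A constant family induces the zero map, so we may assume $\zeta_b=0$ for all $b$. Then $\zeta$ vanishes over a dense open subset of $B$ by \cite[Theorem~10.19]{Vbook}. Hence so do the holomorphic forms in question.
\end{proof}

\subsection{Zero-cycles on abelian surfaces.}\label{abelian}
Let $A$ be an abelian surface with holomorphic $2$-form $\sigma_A\ne0$. By \cite{Beau} we have $\CH_0(A)=\bigoplus_{s=0}^2\CH_0(A)_s$, where $[m]_*$ acts on the summand of index $s$ by $m^s$. The first summand is $\Q[0]$ and the last one is the Albanese kernel.

Let $C\subseteq A$ be the preimage of a general hyperplane section of $A/\pm1$. It is a smooth connected symmetric ample curve. Only finitely many translations preserve its linear system, and none of the non-trivial ones preserves a general $C$. Thus
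\begin{equation}\label{stab}
C\cap(C+a)\ \text{ is finite and non-empty for all } a\neq0.
\end{equation}
Put $C_a:=C+a$, $\theta:=[C]$, $d:=\deg\theta^2$ and $\alpha_a:=[C_a]-\theta$. The class $\alpha_a$ is additive in $a$, and we have $[m]^*\theta=m^2\theta$ and $[m]^*\alpha_a=m\alpha_a$. Therefore $\theta^2$, $\theta\alpha_a$ and $\alpha_a\alpha_c$ lie in the summands of index $0$, $1$ and $2$. In particular $\theta^2=d[0]$, and translating gives $(\theta+\alpha_a)^2=d[a]$. It follows that
\begin{equation}\label{bracket}
2\alpha_a\alpha_c=d\langle a,c\rangle,\qquad\text{where }\ \langle a,c\rangle:=[a+c]-[a]-[c]+[0].
\end{equation}
The biadditive symbols $\langle a,c\rangle$ span $\CH_0(A)_2$. The $2$-form on $A\times A$ that this family of zero-cycles attaches to $\sigma_A$ is
\begin{equation}\label{omega}
\omega:=(a+c)^*\sigma_A-a^*\sigma_A-c^*\sigma_A\neq0.
\end{equation}
Consequently $\CH_0(A)_2$ is infinite-dimensional. Indeed, the fibers of $(a,c)\mapsto\langle a,c\rangle$ are countable unions of closed subsets. If the target were countable, the map would be constant, contrary to Lemma~\ref{Mumford}.

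\subsection{The Bloch--Beilinson conjecture.}\label{BB}
By this we mean the existence of descending filtrations $F^\bullet$ on the Chow groups of all smooth projective varieties with the following properties, see \cite{Jan}.
\begin{enumerate}
\item $F^0\CH^i=\CH^i$, $F^1\CH^i=\CH^i_{\rm hom}$ and $F^{i+1}\CH^i=0$.
\item Pullbacks and pushforwards preserve $F^j$, and $F^j\cdot F^{j'}\subseteq F^{j+j'}$.
\item A correspondence acting as zero on $H^{2i-j}$ acts as zero on ${\rm Gr}_F^j\CH^i$.
\end{enumerate}

\section{Proofs of the main results}

\subsection{The forms of a Lagrangian family.}
Wedge product with $\sigma^s$ is an isomorphism $\Omega_X^{n-s}\to\Omega_X^{n+s}$ for $s\le n$. So every class in $H^{n+s,n}(X)$ can be written as $\sigma^s\gamma$ with $\gamma\in H^{n-s,n}(X)$.

Given a Lagrangian family and $u\in T_bB$, choose local lifts $\widetilde u$ of $u$ along $\cZ_b$ and set $\eta_u:=(\iota_{\widetilde u}f^*\sigma)|_{\cZ_b}$. As $f_b^*\sigma=0$, this does not depend on the lifts. It is therefore a global holomorphic $1$-form on $\cZ_b$. For $s=1$ the next formula underlies the criterion of \cite{Bai}.

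\begin{prop}\label{formula}
For $\gamma\in H^{n-s,n}(X)$ and $u_1,\dots,u_s\in T_bB$ we have
\[
\mu_s(\sigma^s\gamma)(u_1,\dots,u_s)=\pm s!\int_{\cZ_b}\eta_{u_1}\wedge\dots\wedge\eta_{u_s}\wedge f_b^*\gamma .
\]
In particular, $\mu_s(\sigma^s\gamma)=0$ whenever $\gamma\in\overline\sigma\cdot H^{n-s,n-2}(X)$.
\end{prop}

\begin{proof}
Represent $\gamma$ by a closed form. Up to sign, the left hand side is obtained by contracting $f^*(\sigma^s\wedge\gamma)$ with smooth lifts of $u_1,\dots,u_s$ of type $(1,0)$ and integrating over $\cZ_b$. Expand by the Leibniz rule. A term containing an uncontracted factor $f^*\sigma$ restricts to zero on $\cZ_b$. In the remaining $s!$ terms each of the $s$ factors $f^*\sigma$ is contracted exactly once, which gives the formula. The last claim follows from $f_b^*\overline\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
If $\mu_s\neq0$, then $s\le n$, and by Proposition~\ref{formula} the map
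\[
\overline\sigma:H^{n-s,n-2}(X)\longrightarrow H^{n-s,n}(X)
\]
is not surjective. It is injective, because $\overline\sigma^2:H^{n-s,n-2}(X)\to H^{n-s,n+2}(X)$ is the conjugate of an isomorphism. Hence $h^{n-s,n}(X)>h^{n-s,n-2}(X)$, and we conclude by Lemma~\ref{hodge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{KS}]
Let $X=S^{[3]}$. In terms of Nakajima operators \cite{Nak}, consider the two algebraic correspondences $H^2(S)\to H^4(X)$ given by
\[
\nu_1(x)=\mathfrak q_2(x)\mathfrak q_1(1)\cdot1_{S^{[0]}},\qquad \nu_2(x)=\mathfrak q_2(1)\mathfrak q_1(x)\cdot1_{S^{[0]}}.
\]
The space $H^{1,3}(X)$ is spanned by $\nu_1(\overline\sigma_S)$, $\nu_2(\overline\sigma_S)$ and the classes $\mathfrak q_1(\overline\sigma_S)\mathfrak q_1(x)\mathfrak q_1(1)\cdot1_{S^{[0]}}$ with $x\in H^{1,1}(S)$. The latter are divisible by $\overline\sigma$ because $\overline\sigma_S\cdot x=0$.

By Proposition~\ref{formula} there are thus $b\in B$, $i\in\{1,2\}$ and holomorphic $1$-forms $\eta,\eta'$ on $\cZ_b$ with
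\[
\int_{\cZ_b}\eta\wedge\eta'\wedge f_b^*\nu_i(\overline\sigma_S)\neq0.
\]
The forms $\eta,\eta'$ come from the Albanese variety of $\cZ_b$, say of dimension $g$. Hence ${\rm alb}_*f_b^*\nu_i(\overline\sigma_S)$ is a non-zero class of degree $2g-2$ on it. The Fourier transform identifies this cohomology group with $H^2(J)$, where $J$ is the dual abelian variety. We obtain an algebraic correspondence which is non-zero on $T(S)$. It is injective there, since $T(S)$ is an irreducible Hodge structure.
\end{proof}

\subsection{Construction of the family.}
Let $S$ be the minimal resolution of $A/\pm1$, let $n\ge3$ and $X=S^{[n]}$. Put
\[
k:=\lfloor n/3\rfloor,\qquad \ell:=n-k,\qquad G:=\{\pm1\}^n\rtimes\mathfrak S_n .
\]
We have a birational morphism $X\to A^n/G$ and a rational map $\pi:A^n\dashrightarrow X$. The latter is defined and quasi-finite where $x_i\neq\pm x_j$ for $i\ne j$ and $2x_i\neq0$. Up to a scalar, $\pi^*\sigma=\sum_i x_i^*\sigma_A$.

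As in \cite{Bai}, we start from products of curves and apply an isogeny. What matters here is that the resulting subvarieties meet one of the diagonals in codimension one instead of two. Consider the isogeny of $A^3$ given by
\[
M=\begin{pmatrix}2&-1&2\\-1&2&2\\2&2&-1\end{pmatrix},\qquad {}^tMM=9\cdot{\rm id}.
\]
It multiplies $\sum_ix_i^*\sigma_A$ by $9$. If $x=M(u)$, then $x_1-x_2=3(u_1-u_2)$, and
\begin{equation}\label{diag}
M(u,u,v)=(u+2v,\ u+2v,\ 4u-v).
\end{equation}
For $b=(a_1,c_1,\dots,a_k,c_k,e_1,\dots,e_{n-3k})\in B_0:=A^{\ell}$ we set
\[
W_b:=\prod_{i=1}^kM(C_{a_i}\times C_{a_i}\times C_{c_i})\times\prod_{j=1}^{n-3k}C_{e_j}\ \subseteq A^n .
\]
We call the first $k$ factors, and the corresponding triples of coordinates, the \emph{blocks}. The form $\sum_i x_i^*\sigma_A$ vanishes on $W_b$.

The $W_b$ are parametrized by a morphism $F:C^n\times B_0\to A^n$, which is surjective by \eqref{stab}. Resolve the indeterminacy of $\pi\circ F$ and restrict to a sufficiently small dense open subset $B\subseteq B_0$. This yields a covering Lagrangian family on $X$. Its member $Z_b$ is a positive multiple of the closure $|Z_b|$ of $\pi(W_b)$. We will shrink $B$ further when needed.

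Write the points of $A^\ell$ as $(y;y')=(y_1,\dots,y_k;y_1',\dots,y'_{n-2k})$, and let $R_0\subseteq A^n$ be the image of the embedding
\[
\jmath(y;y'):=(y_1,y_1,y_1',\ \dots,\ y_k,y_k,y_k',\ y'_{k+1},\dots,y'_{n-2k}).
\]
The stabilizer of $R_0$ in $G$ acts on $A^\ell$ through $G':=\{\pm1\}^\ell\rtimes(\mathfrak S_k\times\mathfrak S_{n-2k})$.

Let $N(a,c)$ be the pushforward of $[C_a\times C_c]$ under the isogeny $(u,v)\mapsto(u+2v,4u-v)$ of $A^2$. Let $N_b$ be the $\ell$-cycle on $A^\ell$ which is the product of the $N(a_i,c_i)$, placed in the coordinates $(y_i,y_i')$, and of the curves $C_{e_j}$, placed in the coordinates $y'_{k+j}$.

\begin{lem}\label{dimension}
Let $b$ be general.
\begin{enumerate}
\item The support of $N_b$ is the only component of $\jmath^{-1}(W_b)$ of dimension $\ge\ell$.
\item If $g\in G$ and $gR_0\neq R_0$, then $\dim \jmath^{-1}(gW_b)<\ell$.
\end{enumerate}
\end{lem}

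\begin{proof}
In a block, the equation $x_1=x_2$ means $3(u_1-u_2)=0$ for $u_1,u_2\in C_a$. By \eqref{stab}, its solutions are the diagonal and finitely many points. Now \eqref{diag} gives (1).

For $x\in A^n$, let $r(x)$ be the number of blocks whose first two coordinates agree. In one block the parametrization is
\[
C^3\times A^2\to A^3,\qquad (p_1,p_2,p_3,a,c)\mapsto M(p_1+a,p_2+a,p_3+c).
\]
By \eqref{stab}, its fibers have dimension at most $2$, and dimension $1$ if $x_1\neq x_2$. Therefore $\dim F^{-1}(x)\le n-2k+r(x)$.

The variety $R:=g^{-1}R_0$ is irreducible of dimension $2\ell$. We have $r(x)\le k-1$ on $R\setminus R_0$, and $\dim(R\cap R_0)\le2\ell-1$. Hence
\[
\dim F^{-1}(R)\le2\ell+(n-2k)+k-1=\dim B_0+\ell-1 .
\]
So $\dim(W_b\cap R)<\ell$ for general $b$, which is (2).
\end{proof}

\subsection{Computation of the classes.}
Let $\Gamma\subseteq X\times S^\ell$ be the closure of the set of all $(\xi,(t;t'))$ such that the $\ell$ points $t_i,t_j'$ are distinct and $\xi$ has the cycle $2\sum_i t_i+\sum_j t'_j$. It has dimension $2\ell+k=n+\ell$.

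Let $\widetilde A$ be the blow-up of $A$ in its $2$-torsion points. Denote by $\beta:\widetilde A^\ell\to A^\ell$ the blow-down and by $\rho:\widetilde A^\ell\to S^\ell$ the finite flat quotient map. We obtain a correspondence
\[
\Theta:=\beta_*\rho^*\Gamma_*:\CH^n(X)\longrightarrow\CH_\ell(A^\ell),
\]
whose image consists of $G'$-invariant classes.

\begin{prop}\label{Theta}
There is a rational number $m>0$ such that, for all $b\in B$,
\[
\Theta(Z_b)=m\sum_{g\in G'}g_*N_b .
\]
\end{prop}

\begin{proof}
The intersection product of $\Gamma$ and $Z_b\times S^\ell$ is represented by a cycle on $I:=\Gamma\cap(|Z_b|\times S^\ell)$. The varieties $|Z_b|$ and $W_b$ have the same image in $A^n/G$. Hence the resulting representative of $\Theta(Z_b)$ is supported on $\jmath^{-1}(G\cdot W_b)$. By Lemma~\ref{dimension}, it is a linear combination of the $G'$-translates of the support of $N_b$. We show that all coefficients are positive.

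Let $V\subseteq S^\ell$ be the open set of tuples which consist of distinct points outside the sixteen exceptional curves, and which do not lie under any of the sets $\jmath^{-1}(gW_b)$ with $gR_0\ne R_0$. The cycles $N_b$ cover $A^\ell$ as $b$ runs through $B_0$. Together with Lemma~\ref{dimension}(2), this shows that for general $b$ the generic point of each translate of $N_b$ lies over $V$. Its image in $V$ belongs to the image of $I$, because $|Z_b|$ surjects onto the image of $W_b$ in $A^n/G$.

It remains to check that the intersection is proper over $V$, that is, $\dim I|_V\le\ell$. Let $(\xi,(t;t'))\in I|_V$. Write $\xi$ as a limit of points $\pi(x^{(\nu)})$ with $x^{(\nu)}\in W_b$. After passing to a subsequence, $x^{(\nu)}$ converges to some $x\in W_b$, and the subscheme defined by its $i$-th block converges to some $\xi_i\in S^{[3]}$.

By the definition of $V$, we have $x\in R_0$, and the only coincidences up to sign among the coordinates of $x$ are the $k$ equations defining $R_0$. So $\xi$ is the disjoint union of $\xi_1,\dots,\xi_k$ and of one point on the image of each $C_{e_j}$, and every $\xi_i$ is non-reduced. Now $\xi_i$ lies on the irreducible threefold in $S^{[3]}$ defined by the $i$-th block, whose general point is a reduced subscheme. Thus $\xi_i$ moves in dimension at most $2$, and $\xi$ moves in dimension at most $2k+(n-3k)=\ell$. As $\xi$ determines $(t;t')$ up to order, the intersection is proper over $V$. Its multiplicities are then positive.

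Averaging over $G'$ gives the formula with a coefficient $m_b>0$. The cohomology classes of $Z_b$ and $N_b$ do not depend on $b$, and the class of the effective cycle $\sum_g g_*N_b$ is non-zero. Hence $m_b$ is constant.
\end{proof}

Next we cut down to zero-cycles. Let ${\rm pr}:A^\ell\to A^k$ be the projection to the coordinates $y_i$, and define the correspondence $\Psi:\CH^n(X)\to\CH_0(A^k)$ by
\[
\Psi(z):={\rm pr}_*\Big(\Theta(z)\cdot\prod_{j=1}^k(y_j')^*[0]\cdot\prod_{j=k+1}^{n-2k}(y'_j)^*\theta\Big).
\]

\begin{prop}\label{Psi}
Put $z_i:=8[0]+81\langle a_i,c_i\rangle\in\CH_0(A)$. There is a rational number $m'>0$ such that, for all $b\in B$,
\[
\Psi(Z_b)=m'\sum_{\tau\in\mathfrak S_k}z_{\tau(1)}\times\dots\times z_{\tau(k)} .
\]
\end{prop}

\begin{proof}
Insert the formula of Proposition~\ref{Theta}. Since $[0]\cdot C_e=0$, a translate $g_*N_b$ contributes only if its curves $C_{e_j}$ occupy the coordinates carrying $\theta$. They then give the factor $d^{n-3k}$. Each block contributes the zero-cycle obtained from $N(a,c)$ by intersecting with $A\times\{0\}$ and projecting to the first factor.

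The equation $4u-v=0$ defines the graph of $[4]$, and on this graph $u+2v=9u$. By the projection formula and Subsection~\ref{abelian}, the zero-cycle in question is
\begin{align*}
[9]_*\big(C_a\cdot[4]^*C_c\big)&=[9]_*\big((\theta+\alpha_a)(16\theta+4\alpha_c)\big)\\
&=16\theta^2+9\theta(16\alpha_a+4\alpha_c)+324\alpha_a\alpha_c .
\end{align*}
The sign changes of the coordinates $y_j'$ fix $[0]$ and $\theta$. Summing over the sign of $y_i$ removes the middle term and doubles the other two. By \eqref{bracket}, the result is
\[
32d[0]+324d\langle a,c\rangle=4d\big(8[0]+81\langle a,c\rangle\big).
\]
The sum over the permutations gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $s=2j$ with $3s\le2n$, so that $1\le j\le k$. Consider the holomorphic form $\varphi_j:=y_1^*\sigma_A\wedge\dots\wedge y_j^*\sigma_A$ on $A^k$. Then $\Psi^*\varphi_j\in H^{n+s,n}(X)$.

By Lemma~\ref{Mumford}, the form $\mu_s(\Psi^*\varphi_j)$ can be computed from the right hand side in Proposition~\ref{Psi}. The cycle $z_i$ has degree $8$. The $2$-form it attaches to $\sigma_A$ is $81\omega_i$, where $\omega_i$ denotes the form \eqref{omega} in the variables $(a_i,c_i)$. Therefore
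\[
\mu_s(\Psi^*\varphi_j)=m'\,8^{k-j}\,81^j\,j!\,(k-j)!\sum_{i_1<\dots<i_j}\omega_{i_1}\wedge\dots\wedge\omega_{i_j}.
\]
This is non-zero, because the $\omega_i$ are non-zero and involve disjoint sets of variables.

Finally, the pushforward of $\Psi(Z_b)$ to the first factor of $A^k$ is a fixed non-zero multiple of $\sum_iz_i$. Let $a,c\in A$. For general $b$, the points $b_a$, $b_c$ and $b_{ac}$ obtained by adding $a$ to $a_1$, by adding $c$ to $c_1$, and by doing both, all lie in $B$. By biadditivity, the class
\[
Z_{b_{ac}}-Z_{b_a}-Z_{b_c}+Z_b
\]
is sent to a fixed non-zero multiple of $\langle a,c\rangle$. So the image of the span of the $Z_b$ contains the infinite-dimensional space $\CH_0(A)_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{grading}]
The transpose of $\pi^{2n-s}$ acts as the identity on $H^{2n+s}(X)$. Hence the family of classes $\pi_*^{2n-s}Z_b$ has the same map $\mu_s$ as the family $Z_b$. It is non-constant by Theorem~\ref{main}(2) and Lemma~\ref{Mumford}.
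\end{proof}

\subsection{Lagrangian surfaces.}
The last proof uses the powers of a lift of the Beauville--Bogomolov class, in the spirit of the Fourier transform of Shen and Vial \cite{SV}.

\begin{proof}[Proof of Proposition~\ref{fourfolds}]
By Markman \cite{Mar}, see also \cite[Theorem~9.15]{SV}, the tensor in $H^2(X)\otimes H^2(X)$ dual to the Beauville--Bogomolov form $(-,-)$ is algebraic. Subtracting products of divisors, we find $L\in\CH^2(X\times X)$ with class $\sum_{i=1}^r\varepsilon_i\otimes\varepsilon_i$, where $(\varepsilon_i)$ is an orthonormal basis of $T(X)\otimes\mathbb C$.

Let $\iota:\widetilde Z\to X$ be a resolution of a Lagrangian surface $Z$. The kernel of $\iota^*$ on $H^2(X,\Q)$ is a Hodge substructure containing $\sigma$, so it contains $T(X)$. Hence $(\iota\times{\rm id})^*L$ lies in $F^1$, and its cube lies in $F^3$. Pushing forward to $X$ gives
\begin{equation}\label{F3}
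(L^3)_*[Z]\in F^3\CH^4(X).
\end{equation}

The Fujiki relation reads
\[
\int_Xx_1x_2x_3x_4=(x_1,x_2)(x_3,x_4)+(x_1,x_3)(x_2,x_4)+(x_1,x_4)(x_2,x_3).
\]
It shows that $(L^3)_*$ kills divisor classes in cohomology and sends $x\in T(X)$ to $3x\sum_i\varepsilon_i^2$. It also shows that $L_*$ sends the latter class to $3(r+2)x$. Thus
\[
\Pi:=\frac1{3(r+2)}\,L\circ L^3
\]
acts on $H^2(X)$ as the projector onto $T(X)$. The complementary projector is induced by $\Pi':=\sum_j\gamma_j\times D_j$, where the $D_j$ form a basis of divisor classes and the $\gamma_j$ are dual curve classes.

Now let $z$ be a homologically trivial combination of Lagrangian surfaces. As $H^3(X,\Q)=0$, we have ${\rm Gr}^1_F\CH^2(X)=0$, so $z\in F^2\CH^2(X)={\rm Gr}^2_F\CH^2(X)$. Hence $z=\Pi_*z+\Pi'_*z$. The first summand lies in $F^3\CH^2(X)=0$ by \eqref{F3}. The second vanishes because $\gamma_j\cdot z\in\CH^5(X)=0$.
\end{proof}

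\appendix
\section{A lemma on Hodge numbers}

\begin{lem}\label{hodge}
Let $X$ be of $K3^{[n]}$-type and $1\le s\le n$. Then $h^{n-s,n}(X)=h^{n-s,n-2}(X)$, unless $s$ is even and $3s\le2n$.
\end{lem}

\begin{proof}
Hodge numbers are deformation invariant, so we may take $X=S^{[n]}$. By \cite{GS},
\[
\sum_{n,p,q}h^{p,q}(S^{[n]})\,x^{p-n}y^{q-n}t^n=\prod_{m\ge1}(1-t^m)^{-20}\prod_{\epsilon,\epsilon'=\pm1}(1-x^{\epsilon}y^{\epsilon'}t^m)^{-1}.
\]
This is the character of a polynomial algebra with an action of ${\rm SL}_2$, where $y$ records the ${\rm SL}_2$-weight. For each $m\ge1$, its generators of $t$-degree $m$ are twenty invariant variables and two copies $V_{m,+}$, $V_{m,-}$ of the standard representation. The invariant variables have $x$-degree $0$, and $V_{m,\pm}$ has $x$-degree $\pm1$.

The difference $h^{n-s,n}-h^{n-s,n-2}$ is the dimension of the space of ${\rm SL}_2$-invariants of $t$-degree $n$ and $x$-degree $-s$. By the first fundamental theorem of invariant theory, the invariants are generated by the invariant variables and by the determinants of pairs of distinct copies $V_{m,\pm}$. These generators have $x$-degree $0$ or $\pm2$. One of $x$-degree $-2$ involves $V_{m,-}$ and $V_{m',-}$ with $m\neq m'$, so its $t$-degree is at least $3$. A non-zero invariant of $x$-degree $-s$ therefore has $s$ even and $t$-degree at least $3s/2$.
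\end{proof}

\end{document}
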